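\documentclass[11pt]{amsart}
\usepackage[hmargin=1.2in,vmargin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Pin}{P_\infty}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Optimal rate list decoding from one place]{Optimal rate list decoding over bounded alphabets using one place of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guruswami and Xing on codes of rate $R$, over an alphabet of size $\exp(\tilde O(1/\eps^2))$, that can be efficiently list decoded from a fraction $1-R-\eps$ of errors.

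The code is an interleaved algebraic-geometric code whose messages satisfy $O(1/\eps)$ linearized equations at a single place of large degree. A dimension count shows that the values of the candidate messages at this place span a space of dimension $O(1/\eps)$ over the residue field. The equations, which are those of Dvir and Lovett, have a bounded number of solutions in any such space. In odd characteristic, a suitable place of the Garcia--Stichtenoth tower can be written down directly.

This gives a deterministic construction with constant list size, and one random polynomial then reduces the list size to $O(1/\eps)$. The proof uses no folding, local expansions, periodic subspaces, subspace designs or recursive composition.
\end{abstract}

\maketitle

\section{Introduction}

A code $C\subseteq\Sigma^N$ has rate $R=\frac1N\log_{|\Sigma|}|C|$. It is \emph{$(\tau,L)$-list decodable} if every $y\in\Sigma^N$ differs from at most $L$ codewords in at most $\tau N$ positions. A list decoder must find the messages of all these codewords. Small lists force $\tau\le 1-R+o(1)$. Random codes reach $\tau=1-R-\eps$ with $L=O(1/\eps)$ and $|\Sigma|=\exp(O(1/\eps))$, but they come with no efficient decoder.

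Guruswami and Xing \cite[Theorem 1.1]{GX} came close to these parameters with decoders running in time $O_\eps(N^c)$, for an absolute constant $c$. Their theorem has two parts. The first is a Monte Carlo construction with alphabet size $\exp(O(\eps^{-2}\log(1/\eps)))$ and list size $O(1/(R\eps))$. The second is a deterministic construction with alphabet size $\exp(O(\eps^{-2}\log^2(1/\eps)))$ and a list size that grows more slowly than every fixed iterate of $\log N$. We prove both parts, in the following somewhat stronger form. (When $\eps\ge 1-R$ there are no errors to correct.)

\begin{theorem}[Main]\label{thm:main}
Let $R\in(0,1)$ and $\eps\in(0,1-R)$. There is an alphabet $\Sigma$ of size $\exp(O(\eps^{-2}\log(1/\eps)))$ such that, for every $N$ in an infinite geometric progression, there is
\begin{enumerate}
\item[(i)] a Monte Carlo construction of a code in $\Sigma^N$ of rate at least $R$ that is $(1-R-\eps,\,60/\eps)$-list decodable with probability at least $1-|\Sigma|^{-N}$;
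\item[(ii)] a deterministic construction of a code in $\Sigma^N$ of rate at least $R$ that is $(1-R-\eps,\,L)$-list decodable, where $L=\exp(O(\eps^{-3}\log(1/\eps)))$ is independent of $N$.
\end{enumerate}
In both cases construction, encoding and list decoding take time $O_\eps(N^c)$ for an absolute constant $c$, and the encoder and decoder are deterministic.
\end{theorem}

The code in part (ii) takes one line to describe. A message is a tuple $f=(f_1,\dots,f_m)$ of functions from a Riemann--Roch space over $\F_q$, subject to
\[
\sum_{j=1}^m \beta_j^{\,i}\,f_j(Q)^{q^j}=0\qquad(i=1,\dots,s).
\]
Here $Q$ is a fixed place of degree $N+1$, the $\beta_j$ are distinct nonzero constants, $s=\Theta(1/\eps)$ and $m=s^2$. The codeword lists the values of $f$ at $N$ rational places. The code in part (i) is a random subcode of this one.

Besides textbook facts, we use three published results: the Garcia--Stichtenoth tower, the algorithm of Shum et al.\ for its Riemann--Roch spaces, and Shoup's construction of irreducible polynomials. The first two are also the starting point of \cite{GX}, and none of them concerns list decoding. Everything else is proved below.

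\subsection{Prior and related work}

Guruswami and Rudra \cite{GR} first reached the radius $1-R-\eps$, using folded Reed--Solomon codes. The proof in \cite{GX} expands each message as a power series at a rational place and shows that the coefficient sequences of the candidates lie in a periodic subspace. That subspace has dimension linear in $N$. It is pruned by hierarchical subspace-evasive sets for the Monte Carlo result, and by about $\log^*N$ layers of subspace designs for the deterministic one.

The closest earlier work is that of Guo and Ron-Zewi \cite{GRZ}, who obtained part (ii) as stated here with $L=\exp(\poly(1/\eps))$. They keep the power series, and show that the candidates lie in a shift of the image of a block-triangular Toeplitz matrix. They then build a subspace evading all such images by composition, using the explicit subspace designs of \cite{GK}. Their theorem, followed by the standard step in Section~\ref{sec:random}, is the shortest earlier route to Theorem~\ref{thm:main} that we know. So our contribution is the proof rather than the parameters. We replace the power series by a single evaluation, and the composed evasive subspace by the $s$ equations above. Brakensiek et al.\ \cite{BCC} recently reduced the list size of the codes of \cite{GRZ} to $\poly(1/\eps)$ deterministically, by passing to a further subcode.

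Other constructions over bounded alphabets use expander graphs \cite{KRSW,JMST,ST}, or plain algebraic-geometric codes with specially chosen evaluation points \cite{XYZ}. Those of \cite{JMST,XYZ} are deterministic and have list size $O(1/\eps)$. The bounds stated in these papers do not give the alphabet size of Theorem~\ref{thm:main}.

Most of our ingredients have earlier sources.
\begin{itemize}
\item Interpolation that is linear in the message comes from \cite{Vad,Gur,GW}. After choosing a basis of $\F_{q^m}$ over $\F_q$, our interleaved code is the code with subfield evaluation points of \cite{GX}.
\item Relating the components of a message modulo an irreducible polynomial of large degree is the idea of Parvaresh and Vardy \cite{PV}. Guruswami and Patthak \cite{GP} extended it to places of function fields. Xing, Yuan and Zhu \cite{XYZ} confine the list to a space of small dimension over the function field, and use an auxiliary place of large degree inside their decoder to compute ranks.
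\item Lemma~\ref{lem:evasive} is a special case of a theorem of Dvir and Lovett \cite{DL}, and our proof is a shortened form of theirs. Guruswami and Wang \cite{GW-rank} observed that taking the exponents to be powers of $q$ makes the Dvir--Lovett variety $\F_q$-linear, and applied this to rank-metric codes.
\item Pruning with a random polynomial is from \cite{Gur,GW}. Taking the union bound only over the lists that can actually occur is from \cite{GX}.
\end{itemize}
What we add is the observation that one application of Lemma~\ref{lem:evasive}, in one residue field, does all the deterministic pruning, together with the explicit place of Lemma~\ref{lem:place}. We have not found either in the literature.

\subsection{Organization}
Section~\ref{sec:tech} outlines the argument. Section~\ref{sec:ff} states the facts we use about function fields and constructs the place $Q$. Section~\ref{sec:decode} gives the interpolation step, and Section~\ref{sec:evasive} analyzes the linearized equations. Section~\ref{sec:final} chooses parameters and proves Theorem~\ref{thm:main}.

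\section{Our techniques}\label{sec:tech}

\subsection{Algebraic ideas}
Let $Q$ be a place whose degree exceeds the pole orders of all functions in use, and let $K$ be its residue field. Evaluation at $Q$ is then injective and respects products. A message thus becomes a vector in $K^m$, of constant length over a very large field.

We interpolate all linear relations of pole order about $\eps N$ that the received word satisfies. Each position imposes only one constraint on such a relation, however large $m$ is. So the relations cut $K^m$ down to a $K$-subspace of dimension $O(1/\eps)$.

Each equation that we later impose at $Q$ costs up to $\deg Q$ dimensions of the message space, so $\deg Q$ must also be $O(N)$. To find a place of prescribed degree we use the shape of the tower over $\F_{r^2}$. Each step solves an equation $y^r+y=c$. When $r$ and $n$ are odd, this equation has exactly one solution in $\F_{r^n}$ for each $c\in\F_{r^n}$. Hence any element of $\F_{r^n}$ lifts through the whole tower with no further field extension.

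\subsection{Pseudorandomness}
It remains to find a large subset of $K^m$ that meets every $s$-dimensional $K$-subspace in few points. The Dvir--Lovett bound depends only on $s$ and the degrees of the defining equations, and not on $|K|$. It is therefore independent of $N$. The equations are $\F_q$-linear, so Gaussian elimination computes the intersection.

Once every list has constant size, a random subcode with limited independence has lists of size $O(1/\eps)$, by a union bound over received words.

\section{Preliminaries on function fields}\label{sec:ff}

\subsection{General background}
We follow \cite{Sti}. Let $F/\F_q$ be a function field of genus $\g$ with a rational place $\Pin$. For $l\ge0$, write $\cL_l=\cL(l\Pin)$ for the $\F_q$-space of functions that have no pole except possibly one of order at most $l$ at $\Pin$. Clearly $\cL_a\cdot\cL_d\subseteq\cL_{a+d}$. We use three standard facts.
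\begin{enumerate}
\item[(F1)] (Riemann's inequality) $\dim\cL_l\ge l+1-\g$.
\item[(F2)] The places at which a nonzero $f\in\cL_l$ vanishes have total degree at most $l$.
\item[(F3)] (Kummer's theorem \cite[Theorem 3.3.7]{Sti}) Suppose the minimal polynomial of $x$ over $F$ has coefficients regular at a place $P$, and its reduction modulo $P$ is squarefree. If this reduction has a root $\alpha$ in the residue field of $P$, then $F(x)$ has a place $P'$ above $P$ with the same residue field and with $x(P')=\alpha$.
\end{enumerate}
By Shoup \cite{Sho}, an irreducible polynomial of any degree $n$ over $\F_{3^b}$ can be found deterministically in time $\poly(n,b)$. Throughout, $\poly$ denotes a polynomial with absolute coefficients and degree.

\subsection{Background on the Garcia--Stichtenoth tower}
Let $r\ge9$ be a power of $3$ and let $q=r^2$. Put $F_1=\F_q(x_1)$ and $F_{i+1}=F_i(x_{i+1})$, where
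\begin{equation}\label{eq:tower}
x_{i+1}^r+x_{i+1}=\frac{x_i^r}{x_i^{r-1}+1}.
\end{equation}
Fix $e\ge2$, and set $F=F_e$ and $N=(r-1)r^e$. Parts (a) and (b) below are due to Garcia and Stichtenoth \cite{GS}, and part (c) to Shum et al.\ \cite{SAKSD}. The same inputs are summarized in \cite[Section 4.4]{GX}.

\begin{fact}\label{fact:tower}
\begin{enumerate}
\item[(a)] Each extension $F_{i+1}/F_i$ has degree $r$. The field $F$ has full constant field $\F_q$ and genus $\g\le r^e$. The function $x_1$ has a unique pole $\Pin$ in $F$, and it is rational.
\item[(b)] The equations \eqref{eq:tower} have $N$ solutions in $\F_q^e$ with $x_1^r+x_1\ne0$. They give distinct rational places $P_1,\dots,P_N$ of $F$, at which no $x_j^{r-1}+1$ vanishes.
\item[(c)] For $l\le N$, a basis of $\cL_l$ can be computed deterministically in time $\poly(N)$. Each basis element is given as a polynomial, of size and degree $\poly(N)$, in the functions $x_j$ and $1/(x_j^{r-1}+1)$.
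\end{enumerate}
\end{fact}

The $P_i$ can be listed by solving \eqref{eq:tower} one coordinate at a time, and the basis elements are evaluated at them by substitution.

\subsection{A place of large degree}

\begin{lemma}\label{lem:place}
For every odd $n$, the field $F$ has a place $Q\neq\Pin$ of degree $n$ with the following property. Its residue field $K$, and the values at $Q$ of the bases in Fact~\ref{fact:tower}(c), can be computed deterministically in time $\poly(n,N)$.
\end{lemma}

\begin{proof}
Find an irreducible $p\in\F_r[X]$ of degree $n$. Since $n$ is odd, $p$ stays irreducible over $\F_q$. So we have fields
\[
K_0=\F_r[X]/(p)\ \subset\ K=\F_q[X]/(p).
\]
If $y\in K_0$ satisfies $y^r=-y$, then $y=y^{r^n}=(-1)^ny=-y$, and so $y=0$. Thus the $\F_r$-linear map $y\mapsto y^r+y$ is a bijection of $K_0$, and $y^{r-1}+1$ has no zero in $K_0$. Let $\alpha_1\in K_0$ be the class of $X$. By linear algebra we can compute successively $\alpha_2,\dots,\alpha_e\in K_0$ with
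\[
\alpha_{i+1}^r+\alpha_{i+1}=\frac{\alpha_i^r}{\alpha_i^{r-1}+1}.
\]

We claim that each $F_i$ has a place $Q_i$ with residue field $K$ and $x_j(Q_i)=\alpha_j$ for $j\le i$. For $Q_1$ take the zero of $p(x_1)$. Given $Q_i$, consider the minimal polynomial $T^r+T-x_i^r/(x_i^{r-1}+1)$ of $x_{i+1}$ over $F_i$. Its coefficients are regular at $Q_i$. Its reduction has derivative $1$, hence is squarefree, and has the root $\alpha_{i+1}$. So (F3) provides $Q_{i+1}$.

Take $Q=Q_e$. No $\alpha_j^{r-1}+1$ is zero, so a basis element is evaluated at $Q$ by substituting $\alpha_j$ for $x_j$.
\end{proof}

Since $N$ is even, we may fix such a place $Q$ of degree $N+1$, with residue field $K=\F_{q^{N+1}}$. By (F2),
\begin{equation}\label{eq:inj}
\text{the map } \cL_l\to K,\quad f\mapsto f(Q),\quad\text{is injective for every } l\le N.
\end{equation}

\section{List decoding interleaved algebraic-geometric codes}\label{sec:decode}

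Tuples of functions are evaluated componentwise, and we write $\ip{u}{v}=\sum_{j=1}^m u_jv_j$.

\begin{defn}[Interleaved code]
Let $m\ge1$, $0\le d<N$ and $\Sigma=\F_q^m$. A tuple $f\in\cL_d^m$ is encoded as
\[
\Enc(f)=\bigl(f(P_1),\dots,f(P_N)\bigr)\in\Sigma^N .
\]
\end{defn}

This map is $\F_q$-linear, and it is injective by (F2).

\begin{lemma}\label{lem:interp}
Let $a\ge0$ satisfy $a+d<N$. Given $y\in\Sigma^N$, one can compute in time $\poly(N,m)$ linear equations for a $K$-subspace $U\subseteq K^m$ such that
\begin{enumerate}
\item[(a)] $f(Q)\in U$ whenever $f\in\cL_d^m$ and $\Enc(f)$ agrees with $y$ in more than $a+d$ positions;
\item[(b)] $\dim_K U\le N/\dim\cL_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\begin{align*}
\cA&=\{A\in\cL_a^m:\ \ip{A(P_i)}{y_i}=0\text{ for } i=1,\dots,N\},\\
U&=\{z\in K^m:\ \ip{A(Q)}{z}=0\text{ for all }A\in\cA\}.
\end{align*}
Gaussian elimination gives an $\F_q$-basis of $\cA$, and hence equations for $U$.

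(a) For $A\in\cA$, the function $\ip Af\in\cL_{a+d}$ vanishes at every $P_i$ with $f(P_i)=y_i$. By (F2) it is zero. Evaluating at $Q$ gives $\ip{A(Q)}{f(Q)}=0$.

(b) The $K$-span of the vectors $A(Q)$, $A\in\cA$, has dimension $\rho=m-\dim_KU$. Choose $\rho$ coordinates onto which this span projects injectively. If $A\in\cA$ is zero in these coordinates, then $A(Q)=0$, and so $A=0$ by \eqref{eq:inj}. Hence $\cA$ embeds in $\cL_a^\rho$. On the other hand, $\cA$ is cut out of $\cL_a^m$ by $N$ linear conditions over $\F_q$. Therefore
\[
m\dim\cL_a-N\ \le\ \dim_{\F_q}\cA\ \le\ \rho\dim\cL_a ,
\]
which gives $m-\rho\le N/\dim\cL_a$.
\end{proof}

\section{A linear subspace-evasive set}\label{sec:evasive}

\begin{defn}[Linearized Dvir--Lovett equations]
Let $1\le s\le m<q$, and let $\beta_1,\dots,\beta_m$ be distinct nonzero elements of $\F_q$. Put
\[
Z=\Bigl\{z\in K^m:\ \sum_{j=1}^m\beta_j^{\,i}\,z_j^{q^j}=0\ \text{ for } i=1,\dots,s\Bigr\}.
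\]
\end{defn}

The set $Z$ is the kernel of an $\F_q$-linear map $K^m\to K^s$. So it is an $\F_q$-subspace of codimension at most $s(N+1)$.

\begin{lemma}[\cite{DL,GW-rank}]\label{lem:evasive}
If $U\subseteq K^m$ is a $K$-subspace of dimension at most $s$, then $|Z\cap U|\le q^{sm}$.
\end{lemma}

\begin{proof}
View the coordinates $z_1,\dots,z_m$ as linear forms on $U$. Let $J$ be the set of $l$ such that $z_l$ is not in the span of $z_{l+1},\dots,z_m$. The forms $z_l$ with $l\in J$ are a basis of the dual of $U$, so $|J|\le s$. For $j\notin J$ we have $z_j=\sum_{l\in J,\,l>j}c_{jl}z_l$ on $U$ for some $c_{jl}\in K$, and hence
\begin{equation}\label{eq:frob}
z_j^{q^j}=\sum_{l\in J,\ l>j}c_{jl}^{q^j}\,z_l^{q^j}.
\end{equation}

Let $W=Z\cap U$. The Vandermonde matrix $(\beta_l^{\,i})_{1\le i\le|J|,\ l\in J}$ is invertible. So on $W$, the first $|J|$ equations of $Z$ express each $z_l^{q^l}$ with $l\in J$ linearly in terms of the $z_j^{q^j}$ with $j\notin J$. By \eqref{eq:frob}, each such $z_l^{q^l}$ then agrees on $W$ with a $K$-linear combination of monomials $z_{l'}^{q^j}$, where $l'\in J$ and $j<l'$.

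Give the variable $z_l$ the weight $q^{m-l}$. Then $z_l^{q^l}$ has weight $q^m$, while $z_{l'}^{q^j}$ has smaller weight when $j<l'$. Thus a monomial in $(z_l)_{l\in J}$ that is divisible by some $z_l^{q^l}$ agrees on $W$ with a combination of monomials of smaller weight. By induction on the weight, every polynomial in $(z_l)_{l\in J}$ agrees on $W$ with a combination of the monomials having degree less than $q^l$ in each $z_l$. There are $\prod_{l\in J}q^l\le q^{sm}$ such monomials.

The coordinates $(z_l)_{l\in J}$ separate the points of the finite set $W$, so every function $W\to K$ is a polynomial in them. These functions form a $K$-space of dimension $|W|$. Hence $|W|\le q^{sm}$.
\end{proof}

\section{Pre-coding the interleaved code}\label{sec:final}

\subsection{Pruning with the linearized equations}\label{sec:det}

\noindent\emph{Choosing parameters.}
Let $r$ be the least power of $3$ with $r-1\ge6/\eps$. Then $r\ge9$ and $r-1<20/\eps$. For any $e\ge2$, put
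\[
q=r^2,\qquad s=r-1,\qquad m=s^2,\qquad N=sr^e,\qquad a=\frac{2N}{s},\qquad d=\bigl(\lceil Rs\rceil+3\bigr)\frac Ns .
\]
Note that $m<q\le N$, and that the alphabet $\Sigma=\F_q^m$ has size $\exp(O(\eps^{-2}\log(1/\eps)))$. We have
\begin{equation}\label{eq:radius}
a+d<(R+6/s)N\le(R+\eps)N<N .
\end{equation}
Since $\g\le r^e=N/s$, (F1) gives
\begin{equation}\label{eq:dims}
\dim\cL_a> N/s,\qquad \dim\cL_d\ge(R+2/s)N+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The code is $\Enc(\cM)$, where
\[
\cM=\{f\in\cL_d^m:\ f(Q)\in Z\}.
\]
This is an $\F_q$-space. By Fact~\ref{fact:tower} and Lemma~\ref{lem:place}, a basis of $\cM$ and a generator matrix of the code can be computed in time $\poly(N)$. By \eqref{eq:dims} and $m=s^2$, the dimension $k$ of $\cM$ satisfies
\begin{equation}\label{eq:rate}
k\ \ge\ m\bigl((R+2/s)N+1\bigr)-s(N+1)\ \ge\ RmN+sN .
\end{equation}
In particular, the rate $k/(mN)$ is at least $R$.

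Given $y\in\Sigma^N$, compute the subspace $U$ of Lemma~\ref{lem:interp}. It has dimension at most $s$ by \eqref{eq:dims}. Then solve a linear system over $\F_q$ to obtain a basis of
\[
\cM_y=\{f\in\cM:\ f(Q)\in U\}.
\]
By \eqref{eq:radius} and Lemma~\ref{lem:interp}(a), $\cM_y$ contains every message whose encoding is within distance $(1-R-\eps)N$ of $y$. By \eqref{eq:inj}, evaluation at $Q$ embeds $\cM_y$ in $Z\cap U$. So Lemma~\ref{lem:evasive} gives
\[
|\cM_y|\le q^{sm}=\exp\bigl(O(\eps^{-3}\log(1/\eps))\bigr).
\]
The decoder enumerates $\cM_y$ and keeps the messages whose encodings are close enough to $y$. Its total running time is $q^{sm}\poly(N)$.
\end{proof}

\subsection{Pruning with a random polynomial}\label{sec:random}

The spare $sN$ dimensions in \eqref{eq:rate} pay for a random check on the message.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $h=sN$ and $t=3s$. Identify $\cM$ with $\F_q^k=\F_q^{k-h}\times\F_q^h$, and also $\F_q$-linearly with the field $\F_{q^k}$. Choose a uniformly random polynomial $G$ of degree less than $t$ over $\F_{q^k}$. For $u\in\F_q^{k-h}$, let $H(u)\in\F_q^h$ consist of the last $h$ coordinates of $G((u,0))$. By Lagrange interpolation, the values of $H$ at any $t$ distinct points are independent and uniform. Encode
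\[
u\ \longmapsto\ \Enc\bigl((u,H(u))\bigr).
\]
The rate is $(k-h)/(mN)$, which is at least $R$ by \eqref{eq:rate}. Sampling and encoding take time $\poly(N)$. To decode, run the decoder of Section~\ref{sec:det} and output $u$ for each pair $(u,v)$ in its list with $v=H(u)$.

It remains to bound the size of the output. The set $\cM_y$ does not depend on $G$. Any $t$ distinct pairs $(u,v)\in\cM_y$ all satisfy $v=H(u)$ with probability at most $q^{-ht}$: the probability is exactly this if their first components are distinct, and is zero otherwise. There are $q^{mN}$ words $y$, and at most $q^{smt}$ choices of $t$ pairs for each. So the probability that some $y$ produces $t$ or more outputs is at most
\[
q^{\,mN+smt-ht}=q^{\,3s^4-2s^2N}\le q^{-s^2N}=|\Sigma|^{-N},
\]
where we used $N\ge sr^2\ge3s^2$. Outside this event, every list has size less than $t=3s<60/\eps$.
\end{proof}

\end{document}
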